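\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cat}{Cat}
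\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symplectic Hitchin systems and Catalan numbers]{The perverse filtration of a symplectic Hitchin system and $q,t$-Catalan numbers of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 3$ be coprime to $2n$, and let $\cM(n,m)$ be the moduli space of $\mathrm{Sp}(2n)$-Higgs bundles on the projective line, with one pole, whose spectral curves deform $\lambda^{2n}=x^m$. We determine the perverse filtration defined by the Hitchin map on the cohomology of $\cM(n,m)$, for all $n$ and $m$. Its two-variable Poincar\'e polynomial is the geometric rational $q,t$-Catalan number of type $C_n$. We prove that it is the generating function of an explicit statistic on the partitions contained in a rectangle of size $n\times (m-1)/2$. The proof compares the Hitchin system with Hilbert schemes of the quotient spectral curves, with coefficients in a twisted intersection complex.
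\end{abstract}

\maketitle

\section{Introduction}

The integrable systems of Hitchin \cite{Hi} were extended to Higgs fields with poles by Bottacin \cite{Bo} and Markman \cite{Ma}. Biswas, Logares and Pe\'on-Nieto \cite{BLP} studied their framed version, and described the general fiber of the Hitchin map when the divisor of poles is reduced. Most of the topology of such a system comes from its singular fibers. It is recorded by the perverse filtration on the cohomology of the total space, which is the filtration $P$ of the $P=W$ conjecture \cite{dCHM}. A basic problem is to compute the dimensions of its graded pieces.

For the general linear group, the expected answer is given by the formulas of \cite{HRV}, \cite{HMW}. When the spectral curves are integral, it can be extracted from their Hilbert schemes of points \cite{MY}, \cite{MS}. For the curves $y^a=x^b$ this leads to the rational $q,t$-Catalan numbers of type $A$ \cite{ORS}, \cite{GM}. Much less is known for other groups. Su \cite{Su} has recently established $P=W$ for reductive groups with generic tame poles, but that identity does not compute either filtration. We know of no earlier formula for the full perverse filtration on a series of symplectic Hitchin systems of unbounded rank and pole order. Here we prove one.

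Fix $n\geq 1$ and an integer $m\geq 3$ coprime to $2n$, and put
$$
p=(m-1)/2,\qquad N=np .
$$
Let $\cM(n,m)$ be the moduli space of $\mathrm{Sp}(2n)$-Higgs bundles on $\PP^1$ with a single pole of higher order, whose spectral curves deform $\lambda^{2n}=x^m$ (see Definition \ref{def M}). It is a smooth variety of dimension $2N$, and its Hitchin map is a projective morphism to $\C^N$. Define
\begin{equation}\label{cat}
\Cat_{n,m}(q,t)\,:=\,\sum_{k,e}\dim \Gr^P_kH^{2e}(\cM(n,m),\Q)\; q^{N-e}\,t^{k-e}.
\end{equation}
The central fiber is the affine Springer fiber of $\mathrm{Sp}(2n)$ of slope $m/2n$. Oblomkov and Yun \cite{OY} used perverse filtrations on such fibers to realize finite dimensional representations of rational Cherednik algebras. For this reason \eqref{cat} is the geometric rational $q,t$-Catalan number of the Weyl group of type $C_n$, or equivalently $B_n$. The classical case is $m=2n+1$, and the Fuss--Catalan cases are $m\equiv 1 \bmod 2n$.

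Write $\mu\subset (p^n)$ if $\mu$ is a partition with at most $n$ rows, each of length at most $p$. Its boxes are the pairs $(i,j)$ with $0\leq i<\mu_{j+1}$. The arm $a$ and the leg $l$ of a box are the numbers of boxes which follow it in its row and in its column. Let $2\mu$ be the partition with rows $2\mu_1,2\mu_2,\ldots$, and set
\begin{equation}\label{stat}
\begin{aligned}
\st(\mu)\,:=\ &\#\{\square\in\mu\ :\ 2an<(l+1)m\ \text{ and }\ lm<(2a+2)n\}\\
&+\#\{(i,j)\in 2\mu\ :\ in+jm>nm\}.
\end{aligned}
\end{equation}
We prove that $\cM(n,m)$ has no odd cohomology and that
\begin{equation}\label{main}
\Cat_{n,m}(q,t)\,=\,\sum_{\mu\subset (p^n)}q^{\,N-2|\mu|+\st(\mu)}\;t^{\,\st(\mu)}
\end{equation}
(see Theorem \ref{thm main}). It follows that the sum on the right is symmetric in $q$ and $t$, and is the character of a representation of $\mathrm{GL}(2)$ (Corollary \ref{cor sym}).

Stump \cite{St} defined $q,t$-Fuss--Catalan numbers for reflection groups algebraically, by means of alternating polynomials, and asked for statistics which describe them. Formula \eqref{main} answers the corresponding question for the geometric numbers of types $B$ and $C$. It reproduces his polynomials in the examples of Remark \ref{rem ex}. We do not prove that the algebraic and geometric definitions agree in general.

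The fibers of the Hitchin map are compactified Prym varieties, and the usual Hilbert schemes do not isolate their cohomology. We use instead the Hilbert schemes of the quotient curves, with coordinate $y=\lambda^2$, and take coefficients in the intersection complex of the local system $\sqrt{\det y}$. This replaces the zeta function in \cite{MY}, \cite{MS} by a quadratic $L$-function. For $n=1$, complexes of this kind occur in Sawin's work on multiple Dirichlet series \cite{Sa}, and their local models are mirabolic sheaves in the sense of \cite{FG}. The main step is to compute the contribution of a torus fixed point to the cohomology of such a complex (Theorem \ref{thm local}). It vanishes unless a certain Jordan type has only even parts, and then it is one dimensional, in an explicit degree.

All cohomology has rational coefficients. An intersection complex is normalized so that its local system lies in degree zero. We use the decomposition theorem and the relative hard Lefschetz theorem of \cite{BBD}.

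\section{Symplectic Higgs bundles and their Hitchin system}

\subsection{Spectral curves and the moduli space}

Grade $\C[x,y]$ by $\deg x=n$ and $\deg y=m$, and put $f_0=y^n-x^m$. Consider the affine spaces
$$
\cA:=f_0+\C[x,y]_{<\,nm-n-m/2}\ \subset\ \cB:=f_0+\C[x,y]_{<\,nm}.
$$
For $f\in\cB$, let $C_f$ and $S_f$ be the curves
$$
f(x,y)=0\qquad\text{and}\qquad \widetilde f(x,\lambda):=f(x,\lambda^2)=0,
$$
each completed by one smooth point $\infty$. To construct the completion in families, choose integers with $n\beta-m\alpha=1$ and put $x=z^{-n}w^\alpha$, $y=z^{-m}w^\beta$. Then $z^{nm}f=w^{m\alpha}(w-1)+O(z)$, and $\infty$ is the point $(z,w)=(0,1)$. The same construction, with $2n$ in place of $n$, applies to $S_f$. Both curves are integral, because each component must contain $\infty$. The involution $\sigma(x,\lambda)=(x,-\lambda)$ of $S_f$ fixes $\infty$, and its quotient is $C_f$.

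The arithmetic genera of $S_f$ and $C_f$ are $g=(2n-1)p$ and $(n-1)p$. The section $dx/\partial_\lambda\widetilde f$ of the dualizing sheaf $\omega$ of $S_f$ has divisor $(2g-2)\infty$. Its products with the monomials $x^i\lambda^j$ such that $2n(i+1)+m(j+1)<2nm$ form a basis of $H^0(S_f,\omega)$. The anti-invariant ones are those with $j$ even. Hence
\begin{equation}\label{TA}
\C[x,y]_{<\,nm-n-m/2}\ \cong\ H^0(S_f,\omega)^-,\qquad \dim\cA=N .
\end{equation}

\begin{definition}\label{def M}
For $B=\cA$ or $\cB$, let $\cM_B$ be the moduli space of pairs $(f,F)$, where $f\in B$ and $F$ is a torsion-free sheaf of rank one on $S_f$ with $F\cong\sigma^*\mathcal{H}om(F,\omega)$. The \emph{Hitchin map} $h:\cM_B\to B$ sends $(f,F)$ to $f$. We put $\cM(n,m):=\cM_\cA$.
\end{definition}

These pairs are the spectral data of symplectic Higgs bundles. The isomorphism in the definition is a pairing $F\otimes\sigma^*F\to\omega$, unique up to a scalar, so $\sigma$ preserves it up to sign. The sign is $-1$, since $\sigma$ acts by $-1$ on the fiber of $\omega$ at $\infty$. Taking the trace along $x:S_f\to\PP^1$ gives a symplectic form on the rank $2n$ bundle $x_*F\otimes\cO(1)$. The Higgs field is $\lambda\,dx$. It is skew-adjoint and has a pole only at infinity.

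\begin{lemma}\label{lem M}
The variety $\cM_B$ is smooth and $h$ is projective. The cohomology of $\cM_B$ lies in even degrees and has total dimension $\binom{n+p}{n}$.
\end{lemma}

\begin{proof}
Give $\lambda$ the degree $m/2$. Let $B'$ be the space of deformations of $\lambda^{2n}-x^m$ defined by the same degree bound as $B$, with odd powers of $\lambda$ allowed. Let $\overline J\to B'$ be the relative compactified Jacobian of sheaves with Euler characteristic zero. It is projective over $B'$ \cite{AK}. The grading defines an action of $\C^\times$ on $\overline J$ for which every point has a limit in the central fiber.

The tangent space of $B'$ maps onto the quotient of $\C[\tau^{2n},\tau^m]$ by its conductor ideal. By \cite[Section B]{FGS}, this condition implies that $\overline J$ is smooth along the central fiber. Hence $\overline J$ is smooth. Now $\cM_B$ is the fixed locus of the involution of $\overline J$ induced by $\sigma$ and duality. So it is smooth, and projective over $B$.

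The fixed points of $\C^\times$ in $\overline J$ are the graded fractional ideals of $\C[\tau^{2n},\tau^m]$, up to shift. The set $\Gamma\subset\mathbb Z$ of degrees of such an ideal is the Maya diagram of a partition which is both a $2n$-core and an $m$-core, and this is a bijection. Duality replaces $\Gamma$ by $\{-j: j\notin\Gamma\}$, which conjugates the partition, while $\sigma$ preserves each graded ideal. There are $\binom{n+p}{n}$ self-conjugate simultaneous cores \cite{FMS}. So the Bia{\l}ynicki-Birula decomposition paves $\cM_B$ by this number of affine spaces.
\end{proof}

\subsection{The Hitchin fibration}

Let $\mathcal P\to B$ be the subgroup scheme of the relative Jacobian of the curves $S_f$ fixed by $L\mapsto\sigma^*L^{-1}$. It is smooth of relative dimension $N$, and it acts on $\cM_B$. The orbit of the section $\cO((g-1)\infty)$ is the open set where $F$ is a line bundle.

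\begin{lemma}\label{lem irr}
The groups $\mathcal P_f$ are connected, and the fibers of $h$ are irreducible of dimension $N$.
\end{lemma}

\begin{proof}
Take $L\in\mathcal P_f$. A trivialization of $L\otimes\sigma^*L$ is $\sigma$-invariant, as one sees at $\infty$. So for a rational section $u$ of $L$, the product $u\cdot\sigma^*u$ is a rational function on $C_f$. By Tsen's theorem it is a norm, and we may assume that it equals $1$. The Cartier divisor $Z$ of $u$ then satisfies $Z+\sigma Z=0$.

We claim that $Z=Z'-\sigma Z'$ for a Cartier divisor $Z'$. This is clear away from the fixed points of $\sigma$. At a fixed point, work in the complete local ring. An invariant unit has an invariant square root, so $Z$ has a local equation of norm one, and Hilbert's Theorem 90 gives the claim. Adding a multiple of $\infty$, we may assume that $\deg Z'=0$. Thus $\mathcal P_f$ is an image of the Jacobian, and it is connected.

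Now let $(f,F)\in\cM_B$. At each point of $\mathbb A^1$, the completion of $x_*F$ is a self-dual lattice stable under $\lambda$. It is therefore a point of an affine Springer fiber of $\mathrm{Sp}(2n)$. The regular points of that fiber are the lattices for which $F$ is invertible, and they are dense \cite[Section 3.10]{Ng}. Varying the lattices at the finitely many points below the singularities of $S_f$, we see that $F$ is a limit of line bundles in $h^{-1}(f)$.
\end{proof}

In particular $\cM_B$ is connected. On the open subset of $B$ where $S_f$ is smooth, let $\cV$ be the local system with fibers $H^1(S_f)^-$. There $h$ is an abelian scheme, and $R^kh_*\Q=\bigwedge^k\cV$.

\begin{proposition}\label{prop support}
For $B=\cA$ or $\cB$ we have $Rh_*\Q\cong\bigoplus_k\IC_B(\bigwedge^k\cV)[-k]$. Moreover,
$$
\Gr^P_kH^i(\cM(n,m))\,\cong\, I\!H^{i-k}(\cB,\textstyle\bigwedge^k\cV),
$$
where the perverse filtration is indexed by $0\leq k\leq 2N$.
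\end{proposition}

\begin{proof}
We use Ng\^o's support theorem \cite[Th\'eor\`eme 7.2.1]{Ng}. For a projective morphism of smooth varieties with irreducible fibers of dimension $N$, it says that all summands of $Rh_*\Q$ have full support under the following conditions.
\begin{enumerate}
\item A smooth commutative group scheme, with connected fibers of dimension $N$, acts with affine stabilizers.
\item Its Tate module is polarizable.
\item The codimension of any irreducible subvariety $Z$ of the base is at least the dimension $\delta$ of the affine part of the group at a general point of $Z$.
\end{enumerate}
The Jacobian acts on the compactified Jacobian with affine stabilizers, so (1) holds for $\mathcal P$. The Weil pairing on the Tate module of the Jacobian is $\sigma$-invariant, and its restriction to the anti-invariant part gives (2).

For (3), let $f$ be a general point of $Z$ and let $\widetilde S_f$ be the normalization of $S_f$. Then $\delta$ is the codimension of $H^0(\widetilde S_f,K)^-$ in $H^0(S_f,\omega)^-$. The geometric genus is constant on $Z$ near $f$, so the polynomials in $T_fZ$ lie in the conductor ideal of $S_f$ \cite{DH}. Hence $T_fZ$ meets the space \eqref{TA} inside $H^0(\widetilde S_f,K)^-$. This gives (3), and the first assertion follows.

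The restriction of $\IC_\cB(\bigwedge^k\cV)[-k]$ to $\cA$ is a summand of $Rh_*\Q$ for the base $\cA$. So it is a sum of shifted intersection complexes with full support, and therefore equals $\IC_\cA(\bigwedge^k\cV)[-k]$. Since $\C^\times$ contracts both bases to $f_0$, the global cohomology of either complex is its stalk at $f_0$.
\end{proof}

\section{A twisted intersection complex}

\subsection{Versal families and their fixed points}

We identify a virtual representation $R$ of $\C^\times$ with its character. Let $\pos(R)$ be the number of its positive weights, and let $\ind(R)$ be the number of positive weights minus the number of negative weights. Thus $\ind(R^*)=-\ind(R)$. If $o$ is a fixed point in a smooth $\C^\times$-variety $Y$, put
$$
Y^+_o:=\{u\in Y\ :\ \lim_{\zeta\to 0}\zeta\cdot u=o\}.
$$
This is an affine space of dimension $\pos(T_oY)$. For a function $\varphi$ on $Y$, let $\cK_\varphi$ be the intersection complex of the rank one local system $\sqrt\varphi$ on $\{\varphi\neq 0\}$.

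Let $\C^\times$ act on $\PP^1$ so that the coordinate $x$ spans a nontrivial character $\xi$.

\begin{definition}
A \emph{versal family} consists of a smooth $\C^\times$-variety $Y$, an equivariant flat family of coherent sheaves of rank one on $\PP^1$ parametrized by $Y$, and a homogeneous function $\varphi$ on $Y$, such that
\begin{itemize}
\item all Kodaira--Spencer maps are surjective, and
\item $\varphi$ is a reduced equation for the locus of sheaves with torsion.
\end{itemize}
Let $o$ be a fixed point whose sheaf $F$ has torsion subsheaf $T$ supported at $x=0$. The \emph{type} of $o$ is the graded $\C[x]$-module $V=\Ext^1(T,F/T)$.
\end{definition}

\begin{lemma}\label{lem type}
The graded vector space
$$
\mathsf H^*(V):=H_c^{*+2\pos(T_oY)}(Y_o^+,\cK_\varphi)
$$
depends only on the type $V$.
\end{lemma}

\begin{proof}
A versal family is a smooth morphism to the stack of coherent sheaves on $\PP^1$. Take two versal families with fixed points of the same type. After twisting one family by an equivariant line bundle on $\PP^1$, the two sheaves are equivariantly isomorphic. The fiber product over the stack is then a third versal family with a fixed point of that type, and it maps smoothly and equivariantly to both.

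So it suffices to treat a smooth equivariant map $(Y',o')\to(Y,o)$. The function $\varphi'$ differs from the pullback of $\varphi$ by a unit, which is constant on $Y'^+_{o'}$. Intersection complexes commute with smooth pullback. Finally, $Y'^+_{o'}\to Y^+_o$ is a smooth equivariant map of contracted affine spaces. It is therefore a trivial fibration, whose fiber is an affine space of dimension $\pos(T_{o'}Y')-\pos(T_oY)$.
\end{proof}

Every type occurs in a standard family. Let $V$ be a graded $\C[x]$-module of length $\ell$, let $\g=\End_\C(V)$, and let $A_0\in\g$ be multiplication by $x$. Put $Y=\g\times V$, with the action whose character is $\xi^{-1}VV^*+V$. It fixes $o=(A_0,0)$. To $(A,v)\in Y$ attach the cokernel of
$$
(x-A^t,\,v)\,:\,V^*\otimes\cO(-\infty)\longrightarrow (V^*\otimes\cO)\oplus\cO .
$$
Any first order perturbation of this polynomial matrix can be made constant by row operations with $x-A^t$. So the Kodaira--Spencer maps are surjective. The torsion of the cokernel is dual to $V/\C[A]v$, and it is nonzero exactly where
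$$
\Delta(A,v):=\det(v,Av,\ldots,A^{\ell-1}v)
$$
vanishes.

If $A$ is cyclic, then $\Delta(A,\cdot)$ is a nonzero product of linear forms, one for each eigenvalue, repeated according to its multiplicity. The non-cyclic matrices have codimension at least two, so $\Delta$ is reduced. Thus $Y$ is a versal family, and $o$ has type $V$.

The sheaf does not change when $v$ is rescaled. Hence the standard affine charts of $\g\times\PP(V)$ are also versal families. Let $v\neq 0$ be a weight vector with character $w$, and let $\C[A_0]v$ have length $c$. The fixed point $(A_0,[v])$ has type
\begin{equation}\label{newtype}
w^{-1}\xi^{-c}\cdot\big(V/\C[A_0]v\big).
\end{equation}
Indeed, in this chart $V$ is replaced by $w^{-1}V$. The transposed map $V[x]\oplus\C[x]\to V[x]$ has cokernel $V/\C[A_0]v$, and its kernel is generated by a vector with last coordinate $x^c$. The type is the cokernel tensored with the dual of the kernel.

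Assume now that $\ell=2r>0$ is even. Then $\sqrt\Delta$ descends to $\g\times\PP(V)$. Let $\cK'$ be its intersection complex, and let $\mathcal R$ be the direct image of $\cK'$ on $\g$. Let $Z\subset\g$ be the set of cyclic matrices whose characteristic polynomial is a square. It is smooth and irreducible of codimension $r$, and it is closed in the set of cyclic matrices. For $A\in Z$ the polynomial $\Delta(A,\cdot)$ is a square. Its two square roots define a rank one local system $\cL$ on $Z$.

\begin{lemma}\label{lem summand}
The complex $\IC(\overline Z,\cL)[-2(\ell-1)]$ is a direct summand of $\mathcal R$.
\end{lemma}

\begin{proof}
Suppose that $A$ has a Jordan block of odd size $b$. Scaling this block by $\zeta^2$ multiplies $\Delta$ by $\zeta^{2b}$. This gives an action of $\C^\times$ on the double cover defined by $\sqrt\Delta$. The action fixes $A$, and $-1$ acts as the covering involution. A connected group acts trivially on cohomology, so the stalk $\mathcal R_A$ is zero. Hence, on the cyclic matrices, $\mathcal R$ is supported on $Z$.

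Let $A\in Z$. The locus in $\PP(V)$ where $V/\C[A]v$ has length $c\geq 1$ has codimension $c$. At such a point the sheaf $F$ has cyclic torsion, so $\dim\Ext^1(F,F)=2c$. By versality, the points of $\g\times\PP(V)$ whose sheaf is isomorphic to a translate of $F$ form a subset of codimension $2c-1$. The stalks of $\cK'$ along this subset are isomorphic. The support condition for an intersection complex shows that they vanish in degrees greater than $2c-2$.

It follows that the subset $\{\Delta(A,\cdot)=0\}$ of $\PP(V)$ has no cohomology with coefficients in $\cK'$ above the degree $2(\ell-1-c)+2c-2=2\ell-4$. So the stalk of $\mathcal R$ in degree $2\ell-2$ is the top compactly supported cohomology of the complement, with coefficients in $\sqrt\Delta$. This is $\cL_A$. The lemma now follows from the decomposition theorem.
\end{proof}

\subsection{The local contribution}

We call $V$ \emph{even} if all Jordan blocks of $x$ on $V$ have even size. In that case
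$$
V=(1+\xi)\,U,
$$
where $U$ is spanned by the vectors $x^{2i}e$, with $e$ running over homogeneous generators of the blocks.

\begin{theorem}\label{thm local}
Assume that the weights of $V$ are distinct. If $V$ is not even, then $\mathsf H^*(V)=0$. If $V$ is even of length $2r$, then $\mathsf H^*(V)$ is one dimensional, in the even degree
$$
\kappa(V)=\ind(\xi UU^*)+r-2\pos(\xi U).
$$
\end{theorem}

When $\xi U$ has no zero weight, this formula reads
\begin{equation}\label{kappa}
\kappa(V)=\ind(\xi UU^*)-\ind(\xi U).
\end{equation}

\begin{proof}
Since the weights of $V$ are distinct, $\xi UU^*$ has $r^2$ nonzero weights. So $\kappa(V)$ is even. We use induction on the length $\ell$ of $V$, the case $\ell=0$ being clear.

Take the standard family $Y=\g\times V$, and write $\g^+$ for the attracting set of $A_0$. Let $\rho:\widetilde Y\to Y$ be the blow-up along $v=0$. It is a line bundle over $\g\times\PP(V)$. Let $\widetilde\cK$ be the intersection complex of $\sqrt\Delta$ on $\widetilde Y$. Then
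\begin{equation}\label{blow}
R\rho_*\widetilde\cK=\cK_\Delta\oplus i_*\mathcal Q,
\end{equation}
where $i:\g\to Y$ is the zero section. The set $\rho^{-1}(Y^+_o)$ is paved by the attracting sets of the $\ell$ fixed points over $o$. Near each of them we can write $v=zv_1$, with $v_1$ in an affine chart of $\PP(V)$, and then $\Delta=z^\ell\Delta(A,v_1)$.

\emph{Step 1: the vanishing.} If $\ell$ is odd, then $\widetilde\cK$ is locally an external product with the extension by zero of $\sqrt z$. This factor has no compactly supported cohomology, either on the $z$-line or at its origin. Hence $\mathsf H^*(V)=0$.

If $\ell$ is even, then $\widetilde\cK$ is the pullback of $\cK'$. If $V$ is not even, it has at least two odd blocks. Each weight vector lies in a single block, so none of the types \eqref{newtype} is even. By induction, $\mathsf H^*(V)=0$ again.

\emph{Step 2: the cohomology of the blow-up.} Let $V$ be even. The type \eqref{newtype} is even exactly when $w$ is a weight of $U$. In that case let $\C[A_0]v$ have length $2c$, and write
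$$
w^{-1}U=U'+U'',\qquad U''=1+\xi^2+\cdots+\xi^{2c-2}.
$$
The type is $V'=(1+\xi)\xi^{-2c}U'$. The character $\xi^{1-2c}U'$ has no zero weight, because $\xi^{2c-1}$ already occurs in $\xi U''$. So \eqref{kappa} applies to $V'$. We have
$$
(\xi-\xi^{-1})U''^*=\xi-\xi^{1-2c},\qquad \ind(\xi U''U''^*)=\ind(\xi U'').
$$
Using also $\ind(\xi U''U'^*)=-\ind(\xi^{-1}U'U''^*)$, we get
\begin{align*}
\ind(\xi UU^*)&=\ind(\xi U'U'^*)+\ind(\xi U')-\ind(\xi^{1-2c}U')+\ind(\xi U'')\\
&=\kappa(V')+\ind(\xi w^{-1}U).
\end{align*}
Note that $\xi w^{-1}U$ has no zero weight. By induction, the attracting set of $(A_0,[v])$ in $\g\times\PP(V)$ contributes one class, of degree
$$
2\pos(\xi^{-1}VV^*)+2\pos(w^{-1}V)+\kappa(V')=e+2\pos(w^{-1}U),
$$
where
$$
e:=2\pos(\xi^{-1}VV^*)+\ind(\xi UU^*)+r .
$$
As $w$ runs through the weights of $U$ in decreasing order, $\pos(w^{-1}U)$ takes the values $0,1,\ldots,r-1$. Therefore
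\begin{equation}\label{string}
H_c^*(\g^+,\mathcal R)\ \text{ has a basis in the degrees }\ e,\ e+2,\ \ldots,\ e+2r-2 .
\end{equation}
On $\widetilde Y$, the degree increases by two when the weight of $w$ is positive. This happens for the first $\pos(U)$ weights. Hence $H^*_c(Y_o^+,R\rho_*\widetilde\cK)$ has a basis in the degrees
\begin{equation}\label{string2}
e+2,\ e+4,\ \ldots,\ e+2r-2\qquad\text{and}\qquad e+2\pos(U).
\end{equation}

\emph{Step 3: the classes in \eqref{string} form a single Lefschetz string.} The relative hard Lefschetz theorem gives
$$
\mathcal R\cong\bigoplus_{a\geq 0}\big(\mathcal R_a\oplus\mathcal R_a[-2]\oplus\cdots\oplus\mathcal R_a[-2a]\big),
$$
where $\mathcal R_a$ is the primitive part lying $a$ steps below the middle perverse degree. The summand in Lemma \ref{lem summand} lies $(\ell-1)-r=r-1$ steps above the middle. So a shift of $\mathcal S:=\IC(\overline Z,\cL)$ is a summand of $\mathcal R_a$ for some $a\geq r-1$. We claim that, for this $a$,
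\begin{equation}\label{nonzero}
H^*_c(\g^+,\mathcal R_a)\neq 0 .
\end{equation}
In view of \eqref{string}, this forces $a=r-1$. It also forces the space \eqref{nonzero} to be one dimensional, in degree $e$, and the other primitive parts to contribute nothing.

The complexes $\mathcal R_a$ do not depend on the grading of $V$. Their stalk dimensions are constant along the orbits of $\C^\times$. So the Euler characteristic of \eqref{nonzero} equals that of the stalk of $\mathcal R_a$ at $A_0$. If \eqref{nonzero} holds for one grading with distinct weights, this number is $\pm1$, and then \eqref{nonzero} holds for all such gradings.

We may therefore shift the Jordan blocks $V_\beta$ of $V$ so that their weights are far apart. Then $\g^+=\mathfrak l^++\mathfrak n$, where $\mathfrak l=\bigoplus_\beta\End_\C(V_\beta)$ and $\mathfrak l+\mathfrak n$ is a parabolic subalgebra. Let $\mathcal S_{\mathfrak l}$ be the direct image with compact supports of $\mathcal S|_{\mathfrak l+\mathfrak n}$ on $\mathfrak l$. Then
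$$
H_c^*(\g^+,\mathcal S)=H^*_c(\mathfrak l^+,\mathcal S_{\mathfrak l}).
$$
The complex $\mathcal S_{\mathfrak l}$ is the hyperbolic restriction of $\mathcal S$ for a cocharacter with centralizer $\mathfrak l$. Hyperbolic restriction preserves purity \cite{Br}, so $\mathcal S_{\mathfrak l}$ is a sum of shifted intersection complexes.

Consider the open set of $A=(A_\beta)\in\mathfrak l$ where the $A_\beta$ are cyclic with disjoint spectra. There $A+\mathfrak n$ is a single orbit of the unipotent group of $\mathfrak n$. So on this open set $\mathcal S_{\mathfrak l}$ is a shift of $\cL$, supported on $\prod_\beta Z_\beta$; here $Z_\beta$ and $\cL_\beta$ denote the objects attached to $V_\beta$. We have
$$
\Delta(A,v)=\pm\prod_\beta\Delta(A_\beta,v_\beta)\prod_{\beta<\gamma}\mathrm{Res}\big(\det(x-A_\beta),\det(x-A_\gamma)\big).
$$
On $\prod_\beta Z_\beta$ each resultant is the fourth power of a regular function. Hence $\cL$ agrees with $\boxtimes_\beta\cL_\beta$ on the open set, and a shift of $\IC(\boxtimes_\beta\cL_\beta)$ is a summand of $\mathcal S_{\mathfrak l}$.

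The point $A_0$ lies in the smooth variety $\prod_\beta Z_\beta$, because its blocks have even size. So this summand has a one dimensional stalk at $A_0$, and its compactly supported cohomology on $\mathfrak l^+$ has Euler characteristic $\pm1$. This proves \eqref{nonzero}.

\emph{Step 4: conclusion.} Apply the natural map $i^!\to i^*$ to \eqref{blow}. On the left we obtain the map $\mathcal R[-2]\to\mathcal R$ given by the Chern class of $\cO(-1)$. On perverse cohomology sheaves, the map for $\cK_\Delta$ is zero, and the map for $i_*\mathcal Q$ is the identity. So $\mathcal Q$ is the image of the Lefschetz operator:
$$
\mathcal Q\cong\bigoplus_a\big(\mathcal R_a[-2]\oplus\cdots\oplus\mathcal R_a[-2a]\big).
$$
By Step 3, $H_c^*(\g^+,\mathcal Q)$ has a basis in the degrees $e+2,\ldots,e+2r-2$. Comparing with \eqref{string2}, we find that $H^*_c(Y_o^+,\cK_\Delta)$ is one dimensional, in degree $e+2\pos(U)$. Subtracting $2\pos(\xi^{-1}VV^*+V)$ gives $\kappa(V)$.
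\end{proof}

\section{Hilbert schemes of spectral curves}

\subsection{Infinitesimal deformations}

For $k\geq 0$, let
$$
\cH_k:=\{(I,f)\in\Hilb^k(\mathbb A^2)\times\cB\ :\ f\in I\},
$$
and let $\varphi(I)$ be the determinant of multiplication by $y$ on $\C[x,y]/I$. Let $\C^\times$ act on $\mathbb A^2$ by $\zeta\cdot(x,y)=(\zeta^nx,\zeta^my)$. A function of degree $d$ then has weight $-d$, so $\xi$ has weight $-n$. Every point of $\cH_k$ has a limit as $\zeta\to 0$. The fixed points are the pairs $(I,f_0)$ for which $I/(f_0)$ is a graded ideal of
$$
\C[x,y]/(f_0)=\C[\tau^n,\tau^m].
$$
There are finitely many for each $k$.

Extend $I$ to an ideal sheaf on $\PP^2$, trivial at infinity, and restrict it to the line $y=0$. This gives an equivariant flat family of sheaves of rank one on $\PP^1$. On the affine line the sheaf is $F=I/yI$. Its torsion is isomorphic to the kernel of $y$ on $\C[x,y]/I$.

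\begin{lemma}\label{lem versal}
The scheme $\cH_k$ is cut out transversally in $\Hilb^k(\mathbb A^2)\times\cB$ by the section $f \bmod I$ of the tautological bundle. With the sheaves $F$ and the function $\varphi$, it is a versal family.
\end{lemma}

\begin{proof}
Transversality and the surjectivity of the Kodaira--Spencer map are open and invariant conditions. So it suffices to check them at a fixed point $(I,f_0)$.

The module $E=I/(f_0)$ is free of rank $n$ over $\C[x]$. Lift a homogeneous basis to polynomials $e_1,\ldots,e_n$ of degree less than $n$ in $y$. Write
$$
ye_j=\sum_i\Theta_{ij}e_i+b_jf_0,\qquad \Theta_{ij},\,b_j\in\C[x].
$$
These relations present $I$. So $\binom{y-\Theta}{-b}$ is a Hilbert--Burch matrix for $I$, with $\det(y-\Theta)=f_0$, and $F$ is the cokernel of $\binom{\Theta}{b}$.

Any perturbation $(\dot\Theta,\dot b)$ with entries in $\C[x]$ defines a flat first order deformation of $I$. It contains $f_0+\epsilon\dot f$, where
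$$
\dot f=-\sum_{j=0}^{n-1}y^j\tr(\dot\Theta\,\Theta^{n-1-j}).
$$
Note that $\Theta$ is multiplication by $\tau^m$ on $E$. If $\dot\Theta$ is homogeneous of degree $d$, then $\dot f$ is homogeneous of degree $(n-1)m+d$. For $d\geq0$ there is exactly one monomial $x^iy^j$ of this degree with $j<n$, and
\begin{equation}\label{fdot}
\dot f=-\tr(\tau^{-d}\dot\Theta)\,x^iy^j .
\end{equation}

For each $d\geq 0$ there is an element $g_d\in\End_{\C[x]}(E)$ of degree $d$ such that $\tr(\tau^{-d}g_d)\neq 0$. Indeed, $\tau^{-d-n}$ does not preserve $E$. So the matrix of $\tau^{-d}$ has an entry which is a nonzero multiple of $x^{-a}$, for some $a\geq 0$. Take for $g_d$ the matrix whose only nonzero entry is $x^a$, in the transposed position.

The image of the differential of $f\bmod I$ contains all monomials of degree less than $nm$, which come from $\cB$. By \eqref{fdot} with $\dot\Theta=g_d$, it also contains all monomials of degree at least $nm$. This proves transversality.

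Every class in $\Ext^1(F,F)$ is represented by some $(\dot\Theta,\dot b)$, and we may assume that $\dot\Theta$ is homogeneous of degree $d$. If $d<m$, then $\dot f$ is tangent to $\cB$. If $d\geq m$, we subtract from $\dot\Theta$ a multiple of $g_{d-m}\Theta$ so that $\dot f=0$, which is possible by \eqref{fdot}. This is a row operation on $\binom{\Theta}{b}$, so it does not change the class. In both cases the class comes from a tangent vector to $\cH_k$.

It remains to consider $\varphi$. On $\Hilb^k(\mathbb A^2)$, it does not vanish identically on the irreducible divisor of nonreduced subschemes. Away from that divisor it equals $y_1\cdots y_k$. So it is reduced. Near the image of $\cH_k$, the map from $\Hilb^k(\mathbb A^2)$ to the stack of sheaves is smooth, by the preceding paragraph. Hence $\varphi$ defines there the pullback of the reduced divisor of sheaves with torsion. Since $\cH_k$ is also smooth over the stack, $\varphi$ is reduced on $\cH_k$.
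\end{proof}

\subsection{Fixed points and cohomology}

\begin{lemma}\label{lem even}
The type of every fixed point of $\cH_k$ has distinct weights. It is even if and only if $I$ is the monomial ideal of a partition $2\mu$ with $\mu\subset(p^n)$.
\end{lemma}

\begin{proof}
The monomials $x^iy^j$ with $0\leq i<m$ and $j\geq 0$ form a basis of $\C[x,y]/(f_0)$, and their degrees are distinct. A graded ideal is spanned by those with $j\geq h_i$, for integers $h_i\geq 0$ such that
$$
h_0\geq h_1\geq\cdots\geq h_{m-1}\geq h_0-n .
$$
The kernel of $y$ on $\C[x,y]/I$ has a basis consisting of the monomials $x^iy^{h_i-1}$ with $h_i>0$. The type is dual to this kernel up to a character, so its weights are distinct.

If the type is even, then its length is not the odd number $m$. So $h_{m-1}=0$ and $h_0\leq n$. Then $I$ is the monomial ideal of the diagram with column heights $h_i$. For such an ideal, the Jordan blocks of $x$ on the kernel are the runs of equal nonzero heights. They all have even size exactly when the diagram is $2\mu$ with $\mu\subset(p^n)$. Conversely, the ideal of such a diagram contains $x^m$ and $y^n$, and hence $f_0$.
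\end{proof}

\begin{proposition}\label{prop hilb}
The space $H^*(\cH_k,\cK_\varphi)$ has a basis indexed by the partitions $\mu\subset(p^n)$ with $2|\mu|=k$. The element indexed by $\mu$ has degree $2k-2\st(\mu)$.
\end{proposition}

\begin{proof}
The attracting sets of the fixed points pave $\cH_k$. By Theorem \ref{thm local} and Lemmas \ref{lem versal} and \ref{lem even}, each $\mu$ contributes one class to $H^*_c(\cH_k,\cK_\varphi)$, and the other fixed points contribute nothing. All degrees are even, so there is no cancellation.

Let $T$ be the tangent space and $V$ the type at the point $2\mu$. Its class has degree $2\pos(T)+\kappa(V)$. The fixed point is isolated, so by Poincar\'e duality the corresponding class in $H^*(\cH_k,\cK_\varphi)$ has degree
\begin{equation}\label{degree}
k+\dim\cB-\ind(T)-\kappa(V).
\end{equation}

We first compute $\kappa(V)$. The torsion of $F=I/yI$ is spanned by the classes of $x^iy^{h_i}$ for $0\leq i<2\mu_1$, and the free quotient is generated by $x^{2\mu_1}$. So the weights of $V$ are $(i+1-2\mu_1)n+h_im$. Those of $U$ are the ones with $i$ odd. For $0\leq c<\mu_1$, let $\eta_c$ be the height of the column $c$ of $\mu$, and put $a_c=\mu_1-1-c$. Put also $\eta_{\mu_1}=0$. Then the weights of $U$ are $-2a_cn+\eta_cm$.

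Let $\varepsilon(a,l)$ be the sign of $(2a+1)n-lm$. It is nonzero for $0\leq a<p$. In \eqref{kappa}, group the terms of $\xi UU^*$ according to the smaller of the two column indices. This gives
\begin{align*}
\kappa(V)&=\sum_c\Big(\varepsilon(a_c,\eta_c)-\sum_{a=0}^{a_c}\varepsilon(a,\eta_c-\eta_{c+a})+\sum_{a=1}^{a_c}\varepsilon(a-1,\eta_c-\eta_{c+a})\Big)\\
&=\sum_c\sum_{a=0}^{a_c}\big(\varepsilon(a,\eta_c-\eta_{c+a+1})-\varepsilon(a,\eta_c-\eta_{c+a})\big).
\end{align*}
The boxes of the column $c$ with arm $a$ are those whose leg satisfies $\eta_c-\eta_{c+a}\leq l<\eta_c-\eta_{c+a+1}$. Hence
\begin{equation}\label{kappa mu}
\kappa(V)=\sum_{\square\in\mu}\big(\varepsilon(a,l+1)-\varepsilon(a,l)\big).
\end{equation}

Next we compute $\ind(T)$. A box with arm $a'$ and leg $l$ contributes the weights $(a'+1)n-lm$ and $-a'n+(l+1)m$ to the tangent space of $\Hilb^k(\mathbb A^2)$ at a monomial ideal \cite{ES}. A box of $\mu$ gives two boxes of $2\mu$, with $a'=2a+1$ and $a'=2a$. So it gives the four weights
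\begin{gather*}
-(2a+1)n+(l+1)m,\qquad (2a+1)n-lm,\\
(2a+2)n-lm,\qquad -2an+(l+1)m .
\end{gather*}
The signs of the first two cancel against \eqref{kappa mu}. The last two are nonzero and have a positive sum. Their signs add up to $2$ if the box is counted in the first term of \eqref{stat}, and to $0$ otherwise.

By Lemma \ref{lem versal}, to obtain $T$ we add the weights of $\cB$, which are all positive, and remove the weights $nm-in-jm$ for $(i,j)\in2\mu$. The latter are nonzero, and the negative ones are counted by the second term of \eqref{stat}. Therefore
$$
\ind(T)+\kappa(V)=\dim\cB-k+2\st(\mu).
$$
Substituting in \eqref{degree} completes the proof.
\end{proof}

\section{The perverse filtration: comparison of the two fibrations}

\begin{lemma}\label{lem compare}
The space $I\!H^{i-k}(\cB,\bigwedge^k\cV)$ is a direct summand of $H^i(\cH_k,\cK_\varphi)$.
\end{lemma}

\begin{proof}
Let $\pi:\overline\cH_k\to\cB$ be the relative Hilbert scheme of the projective curves $C_f$. Near a subscheme containing $\infty$ with multiplicity $j>0$, it is analytically the product of an open subset of $\cH_{k-j}$ and the $j$-th symmetric power of a disc. In particular it is smooth. In these coordinates the boundary is the smooth divisor $z_1\cdots z_j=0$. Up to a unit, $\varphi$ is the product of the corresponding function on $\cH_{k-j}$ and $(z_1\cdots z_j)^{-m}$.

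Since $m$ is odd, the intersection complex $\overline\cK$ of $\sqrt\varphi$ on $\overline\cH_k$ is the full derived direct image of $\cK_\varphi$. Thus
$$
H^*(\cH_k,\cK_\varphi)=H^*(\cB,R\pi_*\overline\cK).
$$

Suppose that $S_f$ is smooth, and let $C^\circ\subset C_f$ be the complement of the branch points of $S_f\to C_f$. The divisor of $\varphi$ on $\mathrm{Sym}^kC_f$ has normal crossings and odd multiplicities, and the same holds in families. So the stalk of $R\pi_*\overline\cK$ at $f$ is
$$
H^*(\mathrm{Sym}^kC^\circ,\sqrt\varphi\,)=\big(H^*(C^\circ,\sqrt y\,)^{\otimes k}\big)^{\mathfrak S_k}.
$$
The cohomology $H^*(C^\circ,\sqrt y\,)$ is $H^1(S_f)^-$, placed in degree one. Hence $R\pi_*\overline\cK$ equals $\bigwedge^k\cV[-k]$ on a dense open subset of $\cB$. By the decomposition theorem, it has $\IC_\cB(\bigwedge^k\cV)[-k]$ as a summand.
\end{proof}

\begin{theorem}\label{thm main}
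Let $n\geq1$, and let $m=2p+1\geq 3$ be coprime to $n$. The cohomology of $\cM(n,m)$ lies in even degrees, and
$$
\dim\Gr^P_kH^{2e}(\cM(n,m))=\#\{\mu\subset(p^n)\ :\ 2|\mu|=k,\ \ \st(\mu)=k-e\}.
$$
Equivalently, formula \eqref{main} holds.
\end{theorem}

\begin{proof}
Proposition \ref{prop support} and Lemma \ref{lem compare} give
$$
\dim\Gr^P_kH^i(\cM(n,m))\ \leq\ \dim H^i(\cH_k,\cK_\varphi)
$$
for all $i$ and $k$. By Lemma \ref{lem M}, the left sides add up to $\binom{n+p}{n}$. By Proposition \ref{prop hilb}, the right sides add up to the number of partitions $\mu\subset(p^n)$, which is also $\binom{n+p}{n}$. So each inequality is an equality, and Proposition \ref{prop hilb} gives the result.
\end{proof}

Write $[j]=q^{j-1}+q^{j-2}t+\cdots+t^{j-1}$.

\begin{corollary}\label{cor sym}
The polynomial $\sum_{\mu\subset(p^n)}q^{N-2|\mu|+\st(\mu)}t^{\st(\mu)}$ is a sum of polynomials of the form $(qt)^i[j]$. In particular it is symmetric in $q$ and $t$. Moreover,
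$$
q^N\Cat_{n,m}(q^{-1},q)=\binom{n+p}{n}_{q^2}.
$$
\end{corollary}

\begin{proof}
A relatively ample class maps $\Gr_k^PH^{2e}$ to $\Gr^P_{k+2}H^{2e+2}$, which multiplies the monomial in \eqref{cat} by $t/q$. By the relative hard Lefschetz theorem, its strings are centered at $k=N$, where the exponents of $q$ and $t$ are equal. This proves the first assertion. By \eqref{main}, the left side of the last formula is $\sum_{\mu\subset(p^n)} q^{2|\mu|}$, which is the Gaussian binomial coefficient.
\end{proof}

\begin{remark}\label{rem ex}
For $n=2$ and $m=5$, the partitions
$$
\emptyset,\quad (1),\quad (2),\quad (1,1),\quad (2,1),\quad (2,2)
$$
have $\st=0,1,2,1,3,4$. Evaluating \eqref{stat} in the same way in two further cases, we obtain
\begin{align*}
\Cat_{2,5}&=[5]+qt\,[1],\\
\Cat_{2,9}&=[9]+qt\,[5]+q^2t^2\,[1],\\
\Cat_{3,7}&=[10]+qt\,[6]+qt\,[4].
\end{align*}
These are the first two $q,t$-Fuss--Catalan numbers of type $B_2$ and the $q,t$-Catalan number of type $B_3$, as defined algebraically in \cite{St}.
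\end{remark}

\end{document}
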